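\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R_{\geq 0}}
\newcommand{\E}{\mathbf E}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\down}{\downarrow}

\title{A Second-Moment Proof of the Expected-Norm Theorem\\
for Stochastic Minimum-Norm Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a random vector with independent nonnegative coordinates, let $Y^\down$ list these
coordinates from largest to smallest, and let $f$ be a monotone, symmetric norm. Ibrahimpur and
Swamy built their framework for stochastic minimum-norm optimization on the theorem that
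$f(\E[Y^\down])\le\E[f(Y)]\le 28\,f(\E[Y^\down])$. We prove this theorem by comparing $Y$ with an
independent copy of itself, which gives the following.
\begin{itemize}
\item A self-contained proof of less than a page. It uses the triangle inequality and one variance
computation, gives $17/4$ in place of $28$, and needs only \emph{pairwise} independence.
\item A separate refinement showing that, for independent coordinates, the best possible constant is
exactly $2$. This answers a question of Ibrahimpur and Swamy.
\end{itemize}
\end{abstract}

\section{Introduction}

When the costs in a combinatorial optimization problem are uncertain, a solution has a random cost
vector $Y\in\Rp^m$, such as a vector of machine loads or of the edge costs of a spanning tree.
\emph{Stochastic minimum-norm optimization}, introduced by Ibrahimpur and Swamy~\cite{IS20}, asks
for a solution minimizing $\E[f(Y)]$, where $f$ is a given monotone, symmetric norm. Their main
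structural result~\cite[Theorem~5.1]{IS20} states that if the coordinates of $Y$ are independent,
then
\begin{equation}\label{eq:IS}
f\bigl(\E[Y^\down]\bigr)\ \le\ \E[f(Y)]\ \le\ 28\cdot f\bigl(\E[Y^\down]\bigr).
\end{equation}
Thus the expected order statistics of $Y$ determine every such objective up to a constant factor.
This reduces a general norm to the $\Top_\ell$ norms (the sums of the $\ell$ largest coordinates),
and it underlies the algorithms of~\cite{IS20} for general norms.

\paragraph{Our contributions.}
\emph{We give a short, elementary proof of \eqref{eq:IS}, with a smaller constant and under a weaker
hypothesis} (Theorem~\ref{thm:main}). The proof quotes no structural result about norms. It involves
no quantiles, no proxy for the expected $\Top_\ell$ norms, no exponential tail bound and no union
bound. Its probabilistic input is that a sum of pairwise independent indicators has variance at most
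its mean.

The concluding section of~\cite{IS20} asks for tight bounds on the constant in \eqref{eq:IS}, and in
particular whether it could be as small as $2$. With some more calculation, the same method shows
that $2$ is valid and optimal (Theorem~\ref{thm:sharp}). The short proof does not depend on this
refinement.

\paragraph{Related work.}
The proof in~\cite{IS20} defines quantiles of the expected histogram of $Y$ and builds from them a
proxy for $\E[\Top_\ell(Y)]$, whose accuracy rests on an inductive lemma. It then writes $f$ as a
supremum of ordered norms, following Chakrabarty and Swamy~\cite{CS19}, and bounds the tail of
$f(Y)$ by Chernoff bounds and a union bound over the quantiles. Ibrahimpur's thesis~\cite{Ibr22}
returns to the theorem and lowers the constant (to $7.634$, a figure we quote from memory).

With an unspecified constant, \eqref{eq:IS} also follows from earlier arguments in Banach space
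theory. Montgomery-Smith~\cite{MS02} and Junge~\cite{Jun06} compare $\E[f(Y)]$ with a functional of
the disjoint sum of the $Y_i$, and both obtain their lower bounds through the expected $\Top_\ell$
norms. Montgomery-Smith's argument is the shortest earlier one that we know. Its lower bound uses
random subsampling and Abel summation. Its upper bound uses a union bound over the order statistics,
followed by the Hoffmann-J{\o}rgensen inequality. Junge's upper bound uses Rosenthal's inequality
and a tail estimate for doubly stochastic matrices.

Several of our ingredients come from these works. Stretching a sorted vector by repeating its
entries is used in~\cite{MS02,Jun06}. Paying for part of $Y$ in the $\ell_1$ norm is used
in~\cite{Jun06,IS20}, and we take from~\cite{IS20} the integration of coordinate counts over
thresholds. Independent copies and symmetrization are standard devices. Estimates for a single
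expected $\Top_\ell$ norm under pairwise conditions appear in~\cite{LPP17,LS20}. The step that we
have not seen elsewhere is the direct comparison of $Y^\down$ with a stretched independent copy,
together with the bound on its total error.

\section{Technical overview and organization}

The proofs discussed above have two parts: they bound $\E[f(Y)]$ from above by a deterministic
intermediary, and they bound $f(\E[Y^\down])$ from below by the same intermediary. The first part
needs all order statistics to be controlled \emph{simultaneously}, and this is why strong tail
bounds appear.

\paragraph{The short proof (Section~\ref{sec:main}).}
We compare the $k$-th largest entry of $Y$ with the $\lceil k/2\rceil$-th largest entry of an
independent copy $Y'$. Averaging over $Y'$ produces $\E[Y^\down]$ itself, so no intermediary is
needed. The comparison may fail at some ranks, and we pay for all the failures in the $\ell_1$ norm.
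This cost is an \emph{integral} over thresholds, so linearity of expectation lets us treat one
threshold at a time. At a single threshold, a second moment suffices.

\paragraph{The optimal constant (Section~\ref{sec:sharp}).}
The short proof fixes the stretch at $2$ and then pays for the error on top of that. To reach the
optimal constant, we compare $\Top_\ell$ norms instead, with a factor that depends on the outcome
of $Y$. The problem again reduces to a single threshold.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$, $u^+=\max\{u,0\}$ and $e_1=(1,0,\dots,0)$. For $x\in\Rp^m$, the vector
$x^\down$ is the non-increasing rearrangement of $x$, and
$\Top_\ell(x)=x^\down_1+\dots+x^\down_\ell$. A norm $f$ on $\R^m$ is \emph{monotone} if
$0\le x\le x'$ implies $f(x)\le f(x')$, and \emph{symmetric} if $f(x)=f(x^\down)$ for all $x\ge 0$.
For such a norm, monotonicity and the triangle inequality give
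\begin{equation}\label{eq:sandwich}
f(e_1)\,x^\down_1\ \le\ f(x)\ \le\ f(e_1)\sum_{k\in[m]}x_k\qquad\text{for all }x\in\Rp^m.
\end{equation}

Throughout, $Y$ is a random vector in $\Rp^m$, $Y'$ is an independent copy of $Y$, and
$y:=\E[Y^\down]$. We assume that $y_1<\infty$, since otherwise all terms in \eqref{eq:IS} are
infinite. For $t\ge0$, let $N_t$ and $N'_t$ be the numbers of coordinates of $Y$ and of $Y'$ that
exceed $t$. Then $Y^\down_k>t$ if and only if $N_t\ge k$. In particular,
\begin{equation}\label{eq:max}
y_1=\int_0^\infty\Prb[N_t\ge1]\,dt .
\end{equation}

\section{The expected norm and the expected order statistics}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $Y$ have pairwise independent nonnegative coordinates, and let $f$ be a monotone, symmetric
norm. Then $f(\E[Y^\down])\le\E[f(Y)]\le\frac{17}{4}\,f(\E[Y^\down])$.
\end{theorem}

The proof needs one fact about counts.

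\begin{lemma}\label{lem:count}
Let $N$ be a sum of finitely many pairwise independent $\{0,1\}$-valued random variables, and let
$N'$ be an independent copy of $N$. Then $\E[(N-2N')^+]\le\frac94\,\Prb[N\ge1]$.
\end{lemma}

\begin{proof}
Let $\mu=\E[N]$, which we may assume is positive, and let $a=\E[(N-2N')^+]$. Pairwise independence
gives $\Var[N]\le\mu$. Clearly $a\le\mu$. Also, $u^+\le(u+\mu)^2/(4\mu)$ for all real $u$, and
$N-2N'$ has mean $-\mu$, so $a\le\Var[N-2N']/(4\mu)\le\frac54$. Hence $a+a\mu\le\frac94\mu$.
By Cauchy--Schwarz, $\mu^2\le\E[N^2]\,\Prb[N\ge1]\le\mu(1+\mu)\,\Prb[N\ge1]$. Therefore
$a\le\frac94\cdot\frac{\mu}{1+\mu}\le\frac94\,\Prb[N\ge1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $f(Y)=f(Y^\down)$, the first inequality is Jensen's. For the second, define
\[
D_k:=\bigl(Y^\down_k-(Y')^\down_{\lceil k/2\rceil}\bigr)^+\qquad\text{for }k\in[m].
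\]
Averaging the inequality $Y^\down_k\le (Y')^\down_{\lceil k/2\rceil}+D_k$ over $Y'$ gives,
coordinate by coordinate,
\[
Y^\down\ \le\ (y_1,0,y_2,0,\dots)+(0,y_1,0,y_2,\dots)+\E[D\mid Y].
\]
The first two vectors on the right have norm at most $f(y)$ each, by symmetry and monotonicity.
Bounding the norm of the third by \eqref{eq:sandwich} and taking expectations, we get
\begin{equation}\label{eq:split}
\E[f(Y)]\ \le\ 2f(y)+f(e_1)\,\E\Bigl[\sum_k D_k\Bigr].
\end{equation}
Now $D_k$ is the length of the set of $t$ with $(Y')^\down_{\lceil k/2\rceil}\le t<Y^\down_k$. This
condition says exactly that $2N'_t<k\le N_t$, so for each $t$ it holds for $(N_t-2N'_t)^+$ indices
$k$. By Lemma~\ref{lem:count} and \eqref{eq:max},
\[
\E\Bigl[\sum_k D_k\Bigr]=\int_0^\infty\E\bigl[(N_t-2N'_t)^+\bigr]\,dt
\ \le\ \frac94\int_0^\infty\Prb[N_t\ge1]\,dt=\frac94\,y_1 .
\]
Since $f(e_1)\,y_1\le f(y)$ by \eqref{eq:sandwich}, the right side of \eqref{eq:split} is at most
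$(2+\frac94)f(y)$.
\end{proof}

This completes the proof of \eqref{eq:IS}. The next section concerns only the value of the constant.

\section{The optimal constant}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $Y$ have independent nonnegative coordinates, and let $f$ be a monotone, symmetric norm. Then
$\E[f(Y)]\le2f(\E[Y^\down])$. No constant smaller than $2$ is valid for all $m$, $Y$ and $f$.
\end{theorem}

In this section we use one classical fact, Ky Fan's dominance principle
(see~\cite{MOA11} or~\cite{CS19}): \emph{if $x,x'\in\Rp^m$ satisfy $\Top_\ell(x)\le\Top_\ell(x')$
for all $\ell\in[m]$, then $f(x)\le f(x')$ for every monotone, symmetric norm $f$.}
It yields the following form of approximate stochastic majorization, which has the factor
$28\alpha$ in~\cite[Theorem~5.2(a)]{IS20}.

\begin{corollary}
Let $Y$ and $f$ be as in Theorem~\ref{thm:sharp}, and let $W$ be any integrable random vector in
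$\Rp^m$. If $\E[\Top_\ell(Y)]\le\alpha\,\E[\Top_\ell(W)]$ for all $\ell\in[m]$, then
$\E[f(Y)]\le2\alpha\,\E[f(W)]$.
\end{corollary}

\begin{proof}
By dominance and Jensen's inequality, $f(y)\le\alpha f(\E[W^\down])\le\alpha\,\E[f(W)]$. Now apply
Theorem~\ref{thm:sharp}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sharp}}

Write $a\wedge b=\min\{a,b\}$. The role of $(a-2b)^+$ is now played by the following function of
two nonnegative integers. Set $h(a,0):=a$, and for $b\ge1$ set
\begin{equation}\label{eq:h}
h(a,b):=\sup\Bigl\{w\bigl(1+(a\wedge\ell)-(1+w)(b\wedge\ell)\bigr)\ :\ w\in[0,1],\
\ell\in\{2,3,\dots\}\Bigr\}.
\end{equation}
Taking $w=0$ shows that $h\ge0$. We first bound $h$ pointwise, then deduce an analogue of
Lemma~\ref{lem:count}, and finally integrate over thresholds.

\begin{lemma}\label{lem:point}
For integers $a,b\ge0$ with $a+b\ge1$,
\[
h(a,b)+h(b,a)\ \le\ \frac32\Bigl(\frac{(a-b)^2}{a+b}-1\Bigr)+(a\wedge1)+(b\wedge1).
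\]
\end{lemma}

\begin{proof}
Assume that $a\ge b$, and put $d=a-b$ and $q=d^2/(a+b)$. If $b=0$, the left side is $a$ and the
right side is $\frac32(a-1)+1\ge a$. If $b\ge1$, the right side is $\frac32q+\frac12$, and there are
three cases.

\emph{Case $a=b=1$.} Here $h(1,1)=\max_w w(1-w)=\frac14$.

\emph{Case $a\ge2$, $b=1$.} Here $h(1,a)=0$ and $h(a,1)=\max_{w\in[0,1]}w(a-w)=d$. Since $d$ is an
integer,
\[
\tfrac32q+\tfrac12-d=\frac{(d-1)(d-2)}{2(d+2)}\ \ge\ 0 .
\]

\emph{Case $a\ge b\ge2$.} Every term in the supremum defining $h(b,a)$ is at most
$w(1-2w)\le\frac18$. So it suffices to show that $h(a,b)\le\frac32q+\frac38$. The terms defining
$h(a,b)$ are likewise at most $\frac18$ if $d=0$ or $\ell\le b$. Otherwise $d\ge1$, and the term is
at most $w(1+d)-w^2b$. Expanding $(d-w(a+b)/2)^2\ge0$ gives $q\ge wd-w^2(d+2b)/4$. Using this, and
then $b\ge2$ and $d\ge1$, we obtain
\[
w(1+d)-w^2b-\tfrac32q\ \le\ w-\frac{w^2b}{4}-\frac{wd(4-3w)}{8}
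\ \le\ \frac w2-\frac{w^2}{8}\ \le\ \frac38 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sharpcount}
Let $N$ be a sum of finitely many independent $\{0,1\}$-valued random variables, and let $N'$ be an
independent copy of $N$. Then $\E[h(N,N')]\le\Prb[N\ge1]$.
\end{lemma}

\begin{proof}
Write $N=\sum_i\xi_i$ and $N'=\sum_i\xi'_i$, where $(\xi'_i)$ is an independent copy of $(\xi_i)$.
Condition on all the sums $\xi_i+\xi'_i$. This fixes $S=N+N'$, and makes $N-N'$ a sum of at most $S$
independent uniform signs, one for each $i$ with $\xi_i+\xi'_i=1$. So, when $S\ge1$, the conditional
mean of $(N-N')^2/S-1$ is at most $0$. As $h(0,0)=0$, Lemma~\ref{lem:point} gives
\[
2\,\E[h(N,N')]=\E[h(N,N')+h(N',N)]\ \le\ \E[N\wedge1]+\E[N'\wedge1]=2\,\Prb[N\ge1].\qedhere
\]
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:sharp}]
We may assume that $y_1>0$. Let $T_\ell:=\Top_\ell(y)=\E[\Top_\ell(Y)]$, and define the random
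variable
\[
r:=\Bigl(\max_{\ell\in[m]}\frac{\Top_\ell(Y)}{T_\ell}-1\Bigr)^+ .
\]
Dominance gives $f(Y)\le(1+r)f(y)$, so it suffices to show that $\E[r]\le1$. Let $\E'$ denote
expectation over $Y'$ alone. We claim that, for every outcome of $Y$,
\begin{equation}\label{eq:claim}
r\,T_1\ \le\ \E'\int_0^\infty h(N_t,N'_t)\,dt .
\end{equation}
Given this, Lemma~\ref{lem:sharpcount} and \eqref{eq:max} yield $\E[r]\,T_1\le y_1=T_1$, as
required.

To prove \eqref{eq:claim}, we may assume that $r>0$. Choose $\ell$ with $\Top_\ell(Y)=(1+r)T_\ell$.
For every $j\in[m]$ we have $\Top_j(Y)=\int_0^\infty(N_t\wedge j)\,dt$ and
$T_j=\E'\int_0^\infty(N'_t\wedge j)\,dt$. If $\ell=1$, then
\[
r\,T_1=\Top_1(Y)-T_1=\E'\int_0^\infty\bigl((N_t\wedge1)-(N'_t\wedge1)\bigr)\,dt .
\]
The integrand is at most $N_t$ when $N'_t=0$, and at most $0$ otherwise, so it is at most
$h(N_t,N'_t)$. If $\ell\ge2$, put $w=r\wedge1$. Since $T_1\le T_\ell$,
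\begin{align*}
r\,T_1\ \le\ w\bigl(T_1+(r-w)T_\ell\bigr)
&=w\bigl(T_1+\Top_\ell(Y)-(1+w)T_\ell\bigr)\\
&=\E'\int_0^\infty w\bigl((N'_t\wedge1)+(N_t\wedge\ell)-(1+w)(N'_t\wedge\ell)\bigr)\,dt .
\end{align*}
The integrand is at most $N_t$ when $N'_t=0$, and is one of the terms in \eqref{eq:h} otherwise.
This proves \eqref{eq:claim}, and hence the upper bound.

For optimality, let $m\ge2$ and $f(x)=\max\{\|x\|_\infty/\sqrt m,\ \|x\|_1/m\}$. Let $Y_1$ equal
$m^{3/2}$ with probability $1/m$ and $0$ otherwise, and let $Y_2=\dots=Y_m=1$. Then
$y_1\le\sqrt m+1$ and $\|y\|_1\le m+\sqrt m$, so $f(y)\le1+1/\sqrt m$. On the other hand,
$f(Y)\ge m$ when $Y_1>0$, and $f(Y)\ge1-1/m$ always. Hence $\E[f(Y)]\ge1+(1-1/m)^2$, and the ratio
$\E[f(Y)]/f(y)$ tends to $2$ as $m\to\infty$.
\end{proof}

\section{Conclusions and discussion}

The expected-norm theorem of~\cite{IS20} follows from a variance bound applied at one threshold at a
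time, and its optimal constant is $2$. We have not revisited the algorithms of~\cite{IS20}, but
wherever their analysis invokes \eqref{eq:IS}, the factor $28$ can now be replaced by $2$.

The proof of Theorem~\ref{thm:main} uses its hypothesis only through $\Var[N_t]\le\E[N_t]$. It
therefore applies whenever $\Prb[Y_i>t,\,Y_j>t]\le\Prb[Y_i>t]\,\Prb[Y_j>t]$ for all $i\ne j$ and
$t\ge0$. Lemma~\ref{lem:sharpcount}, by contrast, uses full independence. For pairwise independent
coordinates the best constant lies between $2$ and $17/4$, and we leave its value open.

\end{document}
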